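\documentclass{amsart}

\usepackage{mathtools,amssymb,enumitem,xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\Dn}{\mathfrak D}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

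\title{Positroid decompositions of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperberg's web bases are compatible with every way of cutting the disk along an arc. We determine exactly which Specht modules have a basis with the corresponding algebraic property: $S^\lambda$ has one if and only if the multiplicity of the largest part of $\lambda$ exceeds the size of the next part. Each such module decomposes canonically into summands indexed by positroids, on which the long cycle and the long element act by rotation and reflection.

These modules include every flamingo Specht module $S^{(d^r,1^{n-rd})}$ with $r\geq 2$. For all such $r$, we extend the noncrossing jellyfish invariants of Fraser, Patrias, Pechenik, and Striker to a basis of planar webs for the whole module. Rotation and reflection permute, up to sign, all basis webs whose positroid has no symmetry, and this restriction cannot be removed in general. We also show that every non-hook Specht module has a basis with cyclic descents.
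\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every partition $\lambda$ of $n$ labels a \emph{Specht module} $S^\lambda$, and these modules exhaust the irreducible complex representations of the symmetric group $\Sn_n$. A few of them are known to have bases that can be drawn. Building on work of G.~Kuperberg \cite{Kuperberg}, C.~Fraser, R.~Patrias, O.~Pechenik, and J.~Striker \cite{FPPS} ask of a \emph{web basis} that
\begin{enumerate}[label=\textrm{(W.\arabic*)}]
\item\label{W1} its elements be labeled by planar diagrams in a disk with $n$ marked points;
\item\label{W2} these diagrams be recognizable topologically;
\item\label{W3} the long cycle $c$ rotate them, up to sign;
\item\label{W4} the long element $w_0$ reflect them, up to sign; and
\item\label{W5} finitely many skein relations give the action of the simple transpositions.
\end{enumerate}
Let us recall the main constructions in the literature; see also \cite[\S1.2]{BER}.
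\begin{itemize}
\item Among rectangles, there are web bases for two or three rows \cite{Kuperberg,PPR}, for four rows \cite{GPPSS}, and for two columns \cite{Fraser}.
\item For the \emph{pennant} shapes $(d,d,1^{n-2d})$, B.~Rhoades \cite{Rhoades:skein} found a web basis indexed by noncrossing set partitions. A polynomial model appears in \cite{PPS}.
\item For the \emph{flamingo} shapes $(d^r,1^{n-rd})$, the paper \cite{FPPS} attaches a \emph{jellyfish invariant} to each set partition. For $r\geq2$ the noncrossing ones are independent, but for $r>2$ they do not span in general. J.~Kim \cite{Kim} completed them to a basis for every $r$ by giving up dihedral symmetry, and he found a web basis for $r=3$.
\end{itemize}

What singles out these shapes, and which others should one try? We approach this question through the feature of planar diagrams that Kuperberg used to handle clasps. A diagram can be cut along an arc that separates a cyclic interval $I\subseteq[n]$ from the other boundary points, and the smallest such cut controls how $\Sn_I$ acts on its invariant. The algebraic side of this picture makes sense for every $\lambda$.

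\begin{definition}\label{def:cut}
For $I\subseteq[n]$ and $k\geq0$, let $S^\lambda(I,k)$ be the sum of the irreducible $\Sn_I$-submodules of $S^\lambda$ whose shapes have at most $k$ columns. If $I$ is a cyclic interval, we call $S^\lambda(I,k)$ a \newword{cut subspace}. A basis of $S^\lambda$ is \newword{adapted} if every cut subspace is spanned by a subset of it.
\end{definition}

Kuperberg's bases are adapted, by his analysis of minimal cut paths. So are the dual canonical bases of all rectangular shapes \cite{Rhoades:CSP,Lam} and, as we will see, the pennant bases. Our first goal is to decide when an adapted basis exists. Throughout the paper, we write
\[
\lambda=(\underbrace{d,\dots,d}_{r},s,\dots)\qquad\text{with } d>s\geq0 .
\]

\begin{theorem}\label{thm:main}
The Specht module $S^\lambda$ has an adapted basis if and only if $s<r$.
\end{theorem}

The condition holds for all rectangles and for all flamingos with $r\geq2$. It fails for the hooks with $1<d<n$, which were the anomalous case in \cite{FPPS}. It also holds far beyond the flamingos. Indeed, it is automatic when $r\geq d$, so for fixed $d$ and $n\to\infty$ it holds for almost all partitions with $d$ columns.

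When it holds, the module itself produces planar diagrams. Recall that a \emph{positroid} may be viewed as a class of reduced plabic graphs in a disk \cite{Postnikov}. A positroid $P$ assigns a rank $\rk_P(I)$ to each cyclic interval $I$. Let $\Dn_n=\langle c,w_0\rangle$ be the dihedral group.

\begin{theorem}\label{thm:decomp}
If $s<r$, there is a canonical decomposition $S^\lambda=\bigoplus_P S^\lambda_P$, indexed by the positroids of rank $d$ on $[n]$, such that
\[
S^\lambda(I,k)=\bigoplus_{\rk_P(I)\leq k}S^\lambda_P
\qquad\text{and}\qquad g\cdot S^\lambda_P=S^\lambda_{gP}
\]
for all cyclic intervals $I$, all $k$, and all $g\in\Dn_n$.
\end{theorem}

Our second goal is to make this explicit for flamingos in every rank $r$. We define \emph{flamingo webs}, which are reduced plabic graphs with one of finitely many labels at each white vertex. Those without white vertices give the noncrossing jellyfish invariants.

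\begin{theorem}\label{thm:flamingo}
Let $\lambda=(d^r,1^{n-rd})$ with $d,r\geq2$, and let $\Gamma$ be a subgroup of $\Dn_n$. Then $S^\lambda$ has an adapted basis of invariants of flamingo webs with the following properties.
\begin{enumerate}[label=\textrm{(\alph*)}]
\item It contains a nonzero multiple of each noncrossing jellyfish invariant with $d$ blocks, all of size at least $r$.
\item If the positroid of a basis web has trivial stabilizer in $\Gamma$, then each $g\in\Gamma$ sends its invariant, up to sign, to that of the rotated or reflected web, which is again a basis web.
\end{enumerate}
If $n$ is prime and $\Gamma=\langle c\rangle$, then \textup{(b)} applies to every basis web.
\end{theorem}

The proof bounds $\dim S^\lambda_P$ by $(r-2)^{\omega}$, where $\omega$ counts the white vertices in a graph for $P$. This gives one explanation for the dihedral symmetry found by both Rhoades and Kim: for $r\leq3$, no summand has dimension greater than one. For $r\geq4$ we select the basis webs by linear algebra within each summand, so we do not obtain \ref{W2} or \ref{W5}. The hypothesis in (b) cannot simply be dropped, since no basis of $S^{(2^4,1)}$ whatsoever satisfies \ref{W3} (Example~\ref{ex:trace}).

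Several ingredients come from earlier work. The rectangular case of Theorem~\ref{thm:main} is known, and its connection with positroid varieties is due to T.~Lam \cite{Lam}. Webs were extracted from plabic graphs in \cite{FLL}, and the class of graphs we use is the one in \cite{Kim}. We read these graphs as vector configurations, following \cite{AGPR}. The geometry rests on results of A.~Knutson, T.~Lam, and D.~Speyer \cite{KLS:juggling,KLS:projections}, together with the standard device of passing to a flag bundle to prove vanishing theorems, as in \cite{Demailly}.

\textbf{Outline.} Section~\ref{sec:background} collects background, and Section~\ref{sec:cuts} interprets cut subspaces geometrically. We prove Theorems~\ref{thm:main} and~\ref{thm:decomp} in Section~\ref{sec:decomp}, and Theorem~\ref{thm:flamingo} in Section~\ref{sec:webs}. Section~\ref{sec:descents} treats the smallest cuts, for which hooks are the only exceptions. This lifts the cyclic descent theorem of R.~Adin, V.~Reiner, and Y.~Roichman \cite{ARR} from tableaux to Specht modules.

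\section{Background}\label{sec:background}

\subsection{Specht modules}\label{sec:specht}
Take a $d\times n$ matrix of indeterminates with columns $v_1,\dots,v_n$. For $J\subseteq[n]$ with $|J|\leq d$, let $D_J$ be the minor on the columns $J$ and the top $|J|$ rows. Let $R^\lambda$ be the span of the products
\[
D_{J_1}D_{J_2}\cdots,\qquad J_1\sqcup J_2\sqcup\dots=[n],\quad |J_j|=\lambda_j .
\]
These polynomials are multilinear in the columns and have degree $r$ in the bottom row. Under permutation of columns, $R^\lambda$ is the Specht module of the conjugate shape $\lambda'$ \cite{Fulton}. We may therefore identify
\[
S^\lambda=(R^\lambda)^*\otimes\sgn .
\]
Evaluation at a complex $d\times n$ matrix $C$ defines a vector $[C]\in S^\lambda$. These vectors span $S^\lambda$ and satisfy
\begin{equation}\label{eq:action}
w\cdot[C]=\sgn(w)\,[wC]\qquad(w\in\Sn_n),
\end{equation}
where $w$ permutes the columns of $C$. Note that $[C]=0$ if $C$ has a zero column or has rank less than $d$.

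\subsection{Positroid varieties}\label{sec:positroids}
We represent points of $\Gr=\Gr(d,n)$ as row spaces of matrices $C$. For a cyclic interval $I$, let $\rk_C(I)$ be the rank of the columns indexed by $I$. The functions $\rk_C$ that occur are the rank functions $\rk_P$ of the \newword{positroids} $P$ of rank $d$ on $[n]$, and they stratify $\Gr$. The closure of the stratum of $P$ is the \newword{positroid variety} $\Pi_P$. Write $\partial\Pi_P$ for the complement of the stratum in $\Pi_P$, with its reduced structure. We use the following results of \cite{KLS:juggling,KLS:projections}.
\begin{enumerate}[label=\textrm{(P.\arabic*)}]
\item\label{P1} $\Pi_P$ is irreducible, and it is the union of the strata of those $Q$ with $\rk_Q\leq\rk_P$.
\item\label{P2} $\Pi_P$ is normal with rational singularities, and the ideal sheaf of $\partial\Pi_P$ in $\Pi_P$ is isomorphic to the canonical sheaf $\omega_{\Pi_P}$.
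\item\label{P3} The scheme-theoretic intersection of two reduced unions of positroid varieties is reduced.
\end{enumerate}
The last statement follows from their compatible Frobenius splitting. Since $\Dn_n$ permutes the cyclic intervals, it permutes the positroid varieties.

\subsection{Plabic graphs}\label{sec:plabic}
A \newword{normal graph} $G$ is a graph embedded in a disk, with boundary vertices $1,\dots,n$, a set $B$ of black interior vertices, and a set $W$ of white interior vertices. Every edge joins a black vertex to a white or boundary vertex. Every white vertex is trivalent, and boundary vertex $i$ has a single neighbor $b(i)$. We only consider normal graphs that are \emph{reduced} in Postnikov's sense and have $|B|-|W|=d$.

Put complex weights $x_{wb}$ on the interior edges and $y_i$ on the boundary edges. Let $K(x)$ be the $W\times B$ matrix with entries $x_{wb}$, and with zeros at non-edges. For a $d$-subset $J\subseteq[n]$, form the square matrix $K_J(x)$ by appending the unit rows indexed by $b(i)$ for $i\in J$. Up to a fixed change of signs of the weights, the numbers $\det K_J(x)\prod_{i\in J}y_i$ are Postnikov's boundary measurements \cite{Speyer,AGPR}. When they do not all vanish, they are the Pl\"ucker coordinates of the point
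\[
M(x,y)=\big\{(y_1\xi_{b(1)},\dots,y_n\xi_{b(n)}) : \xi\in\ker K(x)\big\}\in\Gr .
\]
We need two consequences of Postnikov's theory \cite{Postnikov}; see also \cite{FWZ}. A \emph{loop} of $P$ is an index $i$ with $\rk_P(\{i\})=0$.
\begin{enumerate}[label=\textrm{(G.\arabic*)}]
\item\label{G1} The points $M(x,y)$ are dense in a positroid variety $\Pi_P$, where $P$ has no loops. We call $P$ the \newword{positroid of $G$}. Every positroid without loops arises in this way.
\item\label{G2} Let $e$ be an edge at a white vertex. Then $M(x,y)$ depends nontrivially on $x_e$. If $x_e=0$ and $M(x,y)$ is defined, then $M(x,y)\in\partial\Pi_P$.
\end{enumerate}
For \ref{G2}, recall that $\dim\Pi_P$ is one less than the number of faces of $G$, that the face weights give coordinates on the positroid cell, and that $e$ separates two different faces. Hence changing $x_e$ moves the point. Deleting $e$ leaves a plabic graph with one face fewer, whose boundary measurements are dense in a positroid variety of smaller dimension.

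\section{Cut subspaces}\label{sec:cuts}

In this section, we translate Definition~\ref{def:cut} into a condition on ranks.

\begin{example}
For $\lambda=(2,1)$, the cut subspaces $S^\lambda(\{i,i+1\},1)$ are the $(-1)$-eigenspaces of the three transpositions. These are three distinct lines in a plane, so there is no adapted basis. Each pair of them is compatible with a basis; the trouble comes from going all the way around the disk.
\end{example}

\begin{lemma}\label{lem:cut}
The subspace $S^\lambda(I,k)$ is spanned by the vectors $[C]$ for which the columns of $C$ indexed by $I$ have rank at most $k$.
\end{lemma}
\begin{proof}
We may assume $k\leq d$. The tensors $\bigotimes_{i\in I}u_i$ whose factors span a space of dimension at most $k$ generate the same $\mathrm{GL}_d$-submodule of $(\C^d)^{\otimes I}$ as does $(\C^k)^{\otimes I}$. By Schur--Weyl duality, their span is the sum of the $\Sn_I$-isotypic components with at most $k$ rows. Now apply the equivariant surjection $(\C^d)^{\otimes n}\to(R^\lambda)^*$ given by evaluation. Tensoring with $\sgn$ exchanges rows and columns.
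\end{proof}

Let $N(I,k)\subseteq R^\lambda$ be the annihilator of $S^\lambda(I,k)$. It is the sum of the $\Sn_I$-isotypic components with more than $k$ rows. By Lemma~\ref{lem:cut}, it also consists of the polynomials that vanish whenever the columns in $I$ have rank at most $k$.

For a union $Y$ of positroid varieties, put
\[
A_Y=\mathrm{span}\{[C]:\text{the row space of $C$ lies in }Y\}\subseteq S^\lambda ,
\]
and let $N_Y\subseteq R^\lambda$ be its annihilator. Clearly $A_{Y\cup Y'}=A_Y+A_{Y'}$. We abbreviate $A_{\Pi_P}$ to $A_P$ and $A_{\partial\Pi_P}$ to $A_{\partial P}$. For a cyclic interval $I$, Lemma~\ref{lem:cut} and \ref{P1} give
\begin{equation}\label{eq:cutY}
S^\lambda(I,k)=A_Y,\qquad\text{where } Y=\bigcup_{\rk_P(I)\leq k}\Pi_P .
\end{equation}

\section{The positroid decomposition}\label{sec:decomp}

\subsection{A vanishing lemma}
Let $\Fl$ be the variety of flags $\cS_1\subset\dots\subset\cS_s\subset\cS_d$ in $\C^n$, where subscripts denote dimensions. The projection $p\colon\Fl\to\Gr$ is a locally trivial bundle with smooth fibers. Let $h_j$ be the class of the line bundle $\det\cS_j^*$. A class $\sum a_jh_j$ is ample when all of $a_1,\dots,a_s,a_d$ are positive.

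Let $\cL$ be the line bundle of class $\sum_jh_{\lambda_j}$. By the Borel--Weil theorem, $H^0(\Fl,\cL)$ is spanned by the products of minors $D_{J_1}D_{J_2}\cdots$ with $|J_j|=\lambda_j$ \cite[Ch.~9]{Fulton}. Its weight space of weight $(1,\dots,1)$ for the torus that rescales columns is $R^\lambda$. We call this weight space the \emph{multilinear part}.

For a positroid $P$, put $Z_P=p^{-1}(\Pi_P)$, and let $\cJ_P$ be the ideal sheaf of $p^{-1}(\partial\Pi_P)$ in $Z_P$. The next lemma is where the inequality $s<r$ enters.

\begin{lemma}\label{lem:vanishing}
If $s<r$, then $H^i(Z_P,\cJ_P\otimes\cL)=0$ for all $i>0$ and all $P$.
\end{lemma}
\begin{proof}
Let $\omega_p$ be the relative canonical bundle of $p$. By \ref{P2}, $Z_P$ has rational singularities and
\[
\cJ_P\cong p^*\omega_{\Pi_P}\cong\omega_{Z_P}\otimes\omega_p^{-1}.
\]
The relative tangent bundle has a filtration with quotients $\mathcal{H}om(\cS_j/\cS_{j-1},\cS_d/\cS_j)$ for $1\leq j\leq s$. So $\omega_p^{-1}$ is trivial if $s=0$, and otherwise its class is
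\[
\sum_{j=1}^s\big((d-j)(h_j-h_{j-1})+h_j-h_d\big)
=2h_1+\dots+2h_{s-1}+(d-s+1)h_s-s\,h_d .
\]
The class of $\cL$ is $rh_d$ plus a nonnegative combination of $h_1,\dots,h_s$. Since $r>s$, the bundle $\omega_p^{-1}\otimes\cL$ is ample. On a complex projective variety with rational singularities, the canonical sheaf tensored with an ample line bundle has no higher cohomology, by the Kawamata--Viehweg and Grauert--Riemenschneider theorems \cite[\S4.3]{Lazarsfeld}. The lemma follows.
\end{proof}

\subsection{Construction of the summands}
Let $m_P$ be the dimension of the multilinear part of $H^0(Z_P,\cJ_P\otimes\cL)$.

\begin{proposition}\label{prop:count}
If $s<r$, then $\dim A_Y=\sum_{\Pi_P\subseteq Y}m_P$ for every union $Y$ of positroid varieties.
\end{proposition}
\begin{proof}
Let $\cI_Y$ be the ideal sheaf of the reduced subvariety $p^{-1}(Y)$ of $\Fl$. Then $N_Y$ is the multilinear part of $H^0(\Fl,\cI_Y\otimes\cL)$.

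Suppose that $\Pi_P\not\subseteq Y$ but $\partial\Pi_P\subseteq Y$, and put $Y'=Y\cup\Pi_P$. Then $Y\cap\Pi_P=\partial\Pi_P$, and this holds as schemes by \ref{P3}. Since $p$ is smooth, we obtain a torus-equivariant exact sequence
\[
0\longrightarrow\cI_{Y'}\otimes\cL\longrightarrow\cI_Y\otimes\cL\longrightarrow\cJ_P\otimes\cL\longrightarrow0 .
\]
Such a $P$ exists whenever $Y\neq\Gr$, and $\cI_{\Gr}=0$. Lemma~\ref{lem:vanishing} and descending induction on $Y$ therefore give $H^1(\Fl,\cI_Y\otimes\cL)=0$ for every $Y$. Hence the sequence stays exact on global sections. Taking multilinear parts, we find
\[
\dim A_{Y'}-\dim A_Y=\dim N_Y-\dim N_{Y'}=m_P .
\]
To finish, build $Y$ from the empty set one stratum at a time.
\end{proof}

\begin{definition}
Fix an $\Sn_n$-invariant Hermitian inner product on $S^\lambda$; it is unique up to scale. Let $S^\lambda_P$ be the orthogonal complement of $A_{\partial P}$ in $A_P$.
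\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Proposition~\ref{prop:count} gives $\dim S^\lambda_P=m_P$. We have $A_P=S^\lambda_P+A_{\partial P}$, and $A_Y$ is the sum of the $A_P$ with $\Pi_P\subseteq Y$. By induction on $Y$, it follows that $A_Y=\sum_{\Pi_P\subseteq Y}S^\lambda_P$. By Proposition~\ref{prop:count} again, this sum is direct:
\begin{equation}\label{eq:AY}
A_Y=\bigoplus_{\Pi_P\subseteq Y}S^\lambda_P .
\end{equation}
Taking $Y=\Gr$ gives the decomposition, and \eqref{eq:cutY} gives the formula for cut subspaces. Finally, \eqref{eq:action} shows that $g\in\Dn_n$ carries $A_P$ to $A_{gP}$ and $A_{\partial P}$ to $A_{\partial(gP)}$. As $g$ is unitary, it carries $S^\lambda_P$ to $S^\lambda_{gP}$.
\end{proof}

\begin{remark}\label{rem:lift}
For each $P$, choose vectors in $A_P$ that project to a basis of $A_P/A_{\partial P}$. The same induction shows that these vectors together form an adapted basis of $S^\lambda$. Note also that \eqref{eq:AY} and \ref{P1} give
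\[
A_P=\bigcap_IS^\lambda(I,\rk_P(I)),
\]
where $I$ runs over the cyclic intervals. Thus the decomposition is determined by the action of $\Sn_n$ alone, and it is defined over $\mathbb Q$.
\end{remark}

\subsection{The obstruction}
Theorem~\ref{thm:decomp} proves one direction of Theorem~\ref{thm:main}. The other direction comes from a single Pl\"ucker relation.

\begin{proposition}\label{prop:obstruction}
If $s\geq r$, then $S^\lambda$ has no adapted basis.
\end{proposition}
\begin{proof}
Take a $d\times(d+1)$ matrix of indeterminates with columns $u_1,\dots,u_{d+1}$. Write $D_J$ for its top-justified minors and $\Delta_a$ for its maximal minor omitting column $a$. Cramer's rule gives $\sum_a(-1)^a\Delta_au_a=0$. Apply the linear function that sends $u$ to the top $s\times s$ minor of $(u_1,\dots,u_{s-1},u)$. The terms with $a<s$ vanish. After multiplying by a common factor, we obtain
\begin{equation}\label{eq:relation}
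\sum_{a=s}^{d+1}(-1)^a\phi_a=0,\qquad
\phi_a=\Delta_1\cdots\Delta_{r-1}\,\Delta_a\,D_{[s-1]\cup\{a\}}\prod_{j>r+1}D_{[\lambda_j]} .
\end{equation}
Each $\phi_a$ is a nonzero product of minors of sizes $\lambda_1,\lambda_2,\dots$. Its degree $n_b$ in the column $u_b$ is positive and independent of $a$, and $\sum_bn_b=n$.

Split $[n]$ into consecutive intervals $I_1,\dots,I_{d+1}$ of sizes $n_1,\dots,n_{d+1}$. Let $\rho$ be the linear map on $R^\lambda$ that substitutes $u_b$ for $v_i$ whenever $i\in I_b$. By polarization, $\rho(\phi)=0$ exactly when the average of $\phi$ over $\prod_b\Sn_{I_b}$ is zero. Therefore
\[
\ker\rho=\sum_bN(I_b,1).
\]
The complement of $I_b$ is a cyclic interval. Put $K_b=\rho\big(N([n]\setminus I_b,\,d-1)\big)$. We make two observations.
\begin{enumerate}[label=\textrm{(\roman*)}]
\item Any $r+1$ of the spaces $K_b$ intersect in zero. Indeed, every element of $K_b$ vanishes where $\Delta_b$ does, and so is divisible by $\Delta_b$. The $\Delta_b$ are pairwise nonproportional irreducible polynomials of degree one in the bottom row, while every element of $\rho(R^\lambda)$ has degree $r$ in that row.
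\item We have $\phi_a\in K_b$ for each $b\in[r-1]\cup\{a\}$. To see this, replace the $n_e$ occurrences of each column $u_e$ in $\phi_a$ by the distinct columns $v_i$ with $i\in I_e$. This lifts $\phi_a$ to $R^\lambda$. The factor $\Delta_b$ lifts to a maximal minor on columns outside $I_b$, so the lift lies in $N([n]\setminus I_b,d-1)$.
\end{enumerate}

Now suppose that $S^\lambda$ has an adapted basis. Each $N(I,k)$ with $I$ a cyclic interval is then spanned by a subset of the dual basis, and hence so is $\ker\rho$. The images of the remaining dual basis vectors form a basis of $\rho(R^\lambda)$ in which every $K_b$ is spanned by a subset.

For each $r$-subset $J\subseteq[d+1]$, put $K_J=\bigcap_{b\in J}K_b$. By (i), no basis vector lies in two of the spaces $K_J$, so their sum is direct. Since $a\geq s\geq r$ in \eqref{eq:relation}, the sets $[r-1]\cup\{a\}$ are distinct and have size $r$. By (ii), the relation \eqref{eq:relation} contradicts this directness.
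\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
Tensoring with $\sgn$ gives a version of Theorem~\ref{thm:main} in which rows replace columns. That version applies to every two-row shape $(a,b)$ with $b\geq2$, and to every three-row shape whose last row has length at least $3$. Neither version allows an adapted basis for $(3,2,1)$ or for $(3,3,2)$.
\end{example}

\section{Flamingo webs}\label{sec:webs}

In this section, $\lambda=(d^r,1^{n-rd})$ with $d,r\geq2$. Then $s\leq1<r$, and $R^\lambda$ is spanned by products of $r$ maximal minors with $n-rd$ entries of the first row. In particular, $[C]$ depends only on the first row of $C$ and on its maximal minors. If the first row is $(1,\dots,1)$, we may think of $C$ as a configuration of $n$ points in an affine space of dimension $d-1$.

\subsection{Web invariants}
Let $G$ be a reduced normal graph. Call weights $x$ on its interior edges \newword{balanced} if the three weights at each white vertex sum to zero. Equivalently, $\ker K(x)$ contains the all-ones vector $\mathbf 1$.

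For balanced $x$, we define $[G,x]\in S^\lambda$ as follows. If $K(x)$ does not have full rank, put $[G,x]=0$. Otherwise, choose a basis $\xi^1=\mathbf 1,\xi^2,\dots,\xi^d$ of $\ker K(x)$ and form the $d\times n$ matrix $C(x)=(\xi^a_{b(i)})$. We can scale $\xi^d$ so that the maximal minors of $C(x)$ are the numbers $\det K_J(x)$. We then put $[G,x]=[C(x)]$. In both cases, $[G,x]$ is the linear functional
\begin{equation}\label{eq:web}
D_{J_1}\cdots D_{J_r}\prod_{i\notin J_1\cup\dots\cup J_r}D_{\{i\}}\ \longmapsto\ \prod_{j=1}^r\det K_{J_j}(x).
\end{equation}
Reordering the vertices of $G$ changes $[G,x]$ by at most a sign. Geometrically, each black vertex is a point, and each white vertex says that three points are collinear with a prescribed ratio.

\begin{definition}
A \newword{flamingo web} is a reduced normal graph $G$ with edge weights $x$ such that, at each white vertex, the weights are $1,\,j,\,-1-j$ in some order, for some integer $j$ with $1\leq j\leq r-2$. Its \newword{invariant} is $[G,x]$.
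\end{definition}

Rotations and reflections of flamingo webs are flamingo webs, and \eqref{eq:action} gives
\begin{equation}\label{eq:rotate}
g\cdot[G,x]=\pm[gG,x]\qquad(g\in\Dn_n).
\end{equation}

A noncrossing set partition $\pi$ of $[n]$ into $d$ blocks gives a flamingo web $G_\pi$, with one black vertex for each block and no white vertices. We compare its invariant $[G_\pi]$ with the jellyfish invariant $[\pi]_r$. All we need from \cite{FPPS} is that, when every block has size at least $r$, the vector $[\pi]_r\in S^\lambda$ is nonzero and antisymmetric in each block.

\begin{lemma}\label{lem:jellyfish}
Let $P$ be the positroid of $G_\pi$. Then $A_{\partial P}=0$. If all blocks of $\pi$ have size at least $r$, then $[G_\pi]$ is a nonzero multiple of $[\pi]_r$. Otherwise $[G_\pi]=0$.
\end{lemma}
\begin{proof}
The variety $\Pi_P$ is a product of projective spaces, one for each block. Every point of its boundary has a zero column, so $A_{\partial P}=0$.

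By \eqref{eq:action}, $[G_\pi]$ is antisymmetric in each block. The space of such vectors has dimension equal to the number of semistandard tableaux of shape $\lambda'$ whose content is given by the block sizes. In such a tableau the first $r$ columns are forced, so this number is $1$ if all blocks have size at least $r$, and is $0$ otherwise. In the first case, take $J_1,\dots,J_r$ in \eqref{eq:web} to be disjoint transversals of $\pi$. The value is $\pm1$, so $[G_\pi]\neq0$.
\end{proof}

\subsection{A spanning theorem}
A single graph suffices to span each summand.

\begin{theorem}\label{thm:span}
Let $G$ be a reduced normal graph with positroid $P$, and order the three edges at each white vertex. Consider the $(r-2)^{|W|}$ flamingo webs on $G$ whose weights at each white vertex have the form $(1,j,-1-j)$ in the chosen order. Their invariants lie in $A_P$ and span $A_P/A_{\partial P}$. In particular,
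\[
\dim S^\lambda_P\leq(r-2)^{|W|},
\]
with the convention $0^0=1$.
\end{theorem}
\begin{proof}
If $[G,x]\neq0$, then the row space of $C(x)$ is $M(x,\mathbf 1)\in\Pi_P$. So all the invariants lie in $A_P$. Now let $\phi\in R^\lambda$ annihilate $A_{\partial P}$ and all the listed invariants. We must show that $\phi$ annihilates $A_P$.

Let $F(x)$ be the value of $[G,x]$ on $\phi$, as a function of balanced weights $x$. The triple of weights at a white vertex $w$ ranges over the plane
\[
H=\{(x_1,x_2,x_3):x_1+x_2+x_3=0\}.
\]
By \eqref{eq:web}, $F$ is a polynomial that is homogeneous of degree $r$ in each such triple. By \ref{G2}, it vanishes whenever one of the weights is zero. The three coordinates are pairwise nonproportional linear forms on $H$. Hence
\[
F(x)=F_0(x)\prod_{e}x_e ,
\]
where the product is over the edges at white vertices and $F_0$ is homogeneous of degree $r-3$ in each triple. If $r=2$ and $W\neq\emptyset$, this already forces $F=0$.

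In the remaining cases, $F_0$ vanishes at all the listed weights. A form of degree $r-3$ on $H$ that vanishes at $r-2$ pairwise nonproportional vectors is zero. Applying this at one white vertex at a time gives $F_0=0$. Thus $F=0$ in every case.

It remains to see that balanced weights reach enough matrices. Let $x$ be generic, and not necessarily balanced. We claim that no coordinate $\xi_b$ vanishes identically on $\ker K(x)$. Suppose that one does. If $b$ is adjacent to a boundary vertex, then $P$ has a loop, contrary to \ref{G1}. Otherwise $b$ has a white neighbor $w$. Then $\ker K(x)$ does not depend on $x_{wb}$, contrary to \ref{G2}. This proves the claim.

By \ref{G1} and the claim, a generic matrix $C$ with row space in $\Pi_P$ has row space $M(x,y)$ and first row $(y_i\xi_{b(i)})_i$, for some $\xi\in\ker K(x)$ with no zero coordinate and some nonzero $y_i$. The weights $x'_{wb}=x_{wb}\xi_b$ are balanced. Moreover, $C$ is obtained from $C(x')$ by rescaling the columns and applying invertible row operations that fix the first row. These operations multiply the value of $\phi$ by a nonzero scalar. Since $F(x')=0$, we get $\phi(C)=0$. By continuity, $\phi$ annihilates $A_P$.
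\end{proof}

The known low-rank symmetry now follows without any case analysis.

\begin{corollary}\label{cor:lowrank}
For $r=2$, the noncrossing jellyfish invariants with $d$ blocks and no singletons form an adapted basis of $S^\lambda$. For $r=3$, the module $S^\lambda$ has an adapted basis that $\Dn_n$ permutes up to sign.
\end{corollary}
\begin{proof}
If $P$ has a loop, then $A_P=0$. For $r=2$, Theorem~\ref{thm:span} leaves only the graphs without white vertices, so Lemma~\ref{lem:jellyfish} and Remark~\ref{rem:lift} apply. For $r=3$, every nonzero summand $S^\lambda_P$ is a line defined over $\mathbb Q$. Choose a real unit vector in each and apply Theorem~\ref{thm:decomp}.
\end{proof}

Dihedrally invariant bases in these two cases were first constructed in \cite{Rhoades:skein,PPS} and in \cite{Kim}, respectively.

\subsection{Bases and dihedral symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:flamingo}]
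Choose one positroid $P$ from each $\Gamma$-orbit with $S^\lambda_P\neq0$. Then $P$ has no loops, so by \ref{G1} it has a reduced normal graph $G$. If $P$ comes from a noncrossing partition $\pi$, take $G=G_\pi$. By Theorem~\ref{thm:span}, some set of flamingo webs on $G$ gives a basis of $A_P/A_{\partial P}$.

For each other positroid $P'$ in the orbit, choose $g\in\Gamma$ with $gP=P'$ and apply $g$ to these webs. By \eqref{eq:rotate}, the resulting webs give a basis of $A_{P'}/A_{\partial P'}$. By Remark~\ref{rem:lift}, the invariants of all the chosen webs form an adapted basis of $S^\lambda$. Property (a) follows from Lemma~\ref{lem:jellyfish}. If $P$ has trivial stabilizer, then each $g$ above is unique, so (b) follows from \eqref{eq:rotate}.

Finally, let $n$ be prime and $\Gamma=\langle c\rangle$. A positroid with nontrivial stabilizer is then fixed by $c$. Its decorated permutation is a cyclic shift, so it is the uniform positroid, with $\Pi_P=\Gr$. A polynomial vanishing on $\partial\Pi_P$ is divisible by the $n$ maximal minors on cyclic intervals of columns. As elements of $R^\lambda$ have degree $r<n$ in the bottom row, we get $N_{\partial\Pi_P}=0$. Hence $S^\lambda_P=0$, and no basis web has this positroid.
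\end{proof}

\begin{example}\label{ex:trace}
Let $\lambda=(2^4,1)$, so that $n=9$, $d=2$, and $r=4$. Let $G$ have one white vertex and three black vertices, attached to $\{1,2,3\}$, $\{4,5,6\}$, and $\{7,8,9\}$. Its positroid $P$ is fixed by $c^3$. Here $A_P$ consists of the vectors antisymmetric in each of these triples, so its dimension is the Kostka number $K_{(5,4),(3,3,3)}=2$. A point of $\partial\Pi_P$ has a zero column or six parallel columns, so $A_{\partial P}=0$. Thus the bound of Theorem~\ref{thm:span} is attained.

Because $c^3$ is even, its trace on $S^\lambda$ equals its trace on $S^{(5,4)}$. This is the number of $4$-subsets that it fixes minus the number of $3$-subsets that it fixes, namely $0-3=-3$. A signed permutation matrix of order $3$ has nonnegative trace. Hence no basis of $S^{(2^4,1)}$ satisfies \ref{W3}.
\end{example}

\section{Cyclic descents and hook Specht modules}\label{sec:descents}

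When $s\geq r$, one can still ask for compatibility with the smallest cuts. Let $n\geq3$. For $i\in\Z/n\Z$, let $E_i=S^\lambda(\{i,i+1\},1)$ be the $(-1)$-eigenspace of the transposition $(i\ i+1)$. For $J\subseteq\Z/n\Z$, put $E_J=\bigcap_{i\in J}E_i$, with $E_\emptyset=S^\lambda$.

\begin{theorem}\label{thm:descents}
There is a basis of $S^\lambda$ in which each of $E_1,\dots,E_n$ is spanned by a subset if and only if $\lambda$ is not a hook $(d,1^{n-d})$ with $1<d<n$.
\end{theorem}
\begin{proof}
Every proper subfamily of the $E_i$ is compatible with a basis. Indeed, after a rotation it omits $E_n$, and then a Kazhdan--Lusztig cell basis works \cite{KL}. Under this hypothesis, \cite[Ch.~1, Prop.~7.2]{PP} says that the whole family is compatible with a basis if and only if the complex of signed inclusions
\begin{equation}\label{eq:complex}
0\to E_{\Z/n\Z}\to\bigoplus_{|J|=n-1}E_J\to\dots\to\bigoplus_{|J|=1}E_J\to S^\lambda
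\end{equation}
is exact except at its last term.

Let $\mathfrak h$ be the real reflection representation of $\Sn_n$, and let $T$ be its quotient by the root lattice. The alcoves give $T$ the cell structure of the \emph{Steinberg torus} \cite{DPS}. The orbits of $j$-cells are indexed by the subsets $J\subset\Z/n\Z$ of size $n-1-j$. The orbit indexed by $J$ contains a cell whose stabilizer is generated by the transpositions $(i\ i+1)$ with $i\in J$, and this stabilizer fixes the cell pointwise.

Put $V=S^\lambda\otimes\sgn$. Without its first term, \eqref{eq:complex} is then the complex $\Hom_{\Sn_n}(C_\bullet(T),V)$. Its cohomology in degree $j$ is
\[
\Hom_{\Sn_n}(H_j(T;\C),V)=\Hom_{\Sn_n}\big({\textstyle\bigwedge^j}\mathfrak h_\C,V\big)=\Hom_{\Sn_n}(S^{(n-j,1^j)},V).
\]
The first term of \eqref{eq:complex} cancels the cohomology in degree $0$, and the last term has degree $n-1$. So the required exactness fails precisely when $V\cong S^{(n-j,1^j)}$ with $1\leq j\leq n-2$.
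\end{proof}

In such a basis, assign to a vector $b$ the set $\{i:b\in E_i\}$. For $J\subseteq[n-1]$, the dimension of $E_J$ is the number of standard tableaux of shape $\lambda$ whose descent set contains $J$. The distribution of our sets is invariant under rotation, because $cE_J=E_{J+1}$. For non-hook $\lambda$, we also have $E_{\Z/n\Z}=0$ and $\sum_iE_i=S^\lambda$, so these sets are proper and nonempty. Their distribution is therefore that of the \emph{cyclic descent sets} of \cite{ARR}. The nonnegativity that was proved there using Gromov--Witten invariants appears here as a count of basis vectors.

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:decomp} reduces the search for adapted bases satisfying \ref{W3} and \ref{W4} to the study of single summands, together with the actions of their stabilizers. For flamingos, the proof of Theorem~\ref{thm:span} realizes the dual of each summand as a space of polynomials of degree $r-3$ at every white vertex. It would be valuable to have a topological rule for which labelings to keep. The first case to try is $r=4$, where each white vertex has two labels.

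It would also be interesting to compute the multiplicities $m_P$ by a rule on standard tableaux. Such a rule would attach a positroid to every tableau whose shape satisfies $s<r$, with a distribution invariant under rotation and reflection.

\end{document}
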